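\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\var{{\mathrm{var}}}
\def\cov{{\mathrm{cov}}}
\def\E{{\mathrm{E}}}
\def\I{{\mathrm{I}}}

\title{A Product Formula for the Value of Public Information\\ under Flexible Information Acquisition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A policymaker releases a public signal to agents who play a linear-quadratic-Gaussian game and can buy private information of any form at a mutual information cost. \citet{ui2022a} determines when a better signal leaves the agents less informed, when it improves welfare, and which precision is optimal. We give a short, self-contained proof of these results. In every equilibrium, whether or not the agents buy information, welfare relative to full disclosure is the product of their mean squared error and a strictly concave function of the share of uncertainty they remove. The optimal disclosure rule follows by maximizing one factor after the other.
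\end{abstract}

\section{Introduction}

Suppose that a central bank can choose how accurate its announcement will be, and that firms can supplement the announcement with costly research of their own. A better announcement displaces some of that research and saves its cost. Do the firms end up knowing more? Is society better off? How accurate should the announcement be?

\citet{ui2022a} answers these questions for a linear-quadratic-Gaussian (LQG) game with rationally inattentive agents. His first result is that public information lowers total information exactly when actions are strategic complements. His second gives the sign of its effect on welfare. His last and main result says that the optimum is either full disclosure or one explicit finite precision, and tells which.

The original proof treats equilibria with and without information acquisition separately. It computes a welfare function for each kind, maximizes each, and then turns the comparison of the two maxima into the stated conditions through a series of cases. The solution of the individual agent's problem is quoted from rate-distortion theory.

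We prove the three results without separating the two kinds of equilibria. An equilibrium is described by two numbers: the mean squared error $M$ with which an agent tracks her ideal action, and the share $\gamma$ of her uncertainty that she removes privately. A variance identity eliminates the volatility of the average action from welfare. Every remaining term, including the cost of information, is then proportional to $M$:
\begin{equation}\label{product}
W-W_\infty=M\cdot g(\gamma),\qquad g(\gamma)\equiv k\gamma+\log(1-\gamma)-\rho .
\end{equation}
Here $W_\infty$ is welfare under full disclosure, and $k$ and $\rho$ are constants. The error $M$ lies between zero and a ceiling set by the price of information. So if the maximum of $g$ is negative, the policymaker wants $M=0$, which is full disclosure. If it is positive, she wants $M$ at its ceiling and $\gamma$ at the peak of $g$. The main result is this dichotomy.

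Neither the multiplicity of equilibria nor their closed form as a function of the precision enters the argument. We also solve the agent's problem directly, using only the nonnegativity of relative entropy.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:subgame} finds the equilibria. Section~\ref{sec:total} treats total information. Section~\ref{sec:welfare} establishes \eqref{product} and signs the welfare effect, and Section~\ref{sec:optimal} derives the optimal precision. Section~\ref{sec:applications} gives examples. The proofs are collected in the appendices.

\subsection{Related literature}

The model and the results are due to \citet{ui2022a}. Our Propositions \ref{prop:eq}, \ref{prop:total}, \ref{prop:effect}, and \ref{prop:opt} correspond to his Propositions 1, 2, 5, and 6, and we know of no other proof of the last three. We keep his use of the information fraction $\gamma$ of \citet{bowsherswain2012}. Up to an affine transformation, $g$ is the function he maximizes in his Lemma~5. What we add is the second coordinate $M$, the factorization \eqref{product} across all equilibria, and the resulting proof of the disclosure rule. We do not revisit his appendices on other cost functions.

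The mutual information cost comes from \citet{sims2003}. The game among the agents was studied by \citet{rigos2022} and, as Ui reports, in an early version of \citet{denti2023}. Our Lemma~\ref{lem:agent} is classical. Its proof is the usual converse argument for the Gaussian rate-distortion function \citep[Theorem 10.3.2]{coverthomas2006}, written as an identity so that it also yields uniqueness.

The study of the social value of public information in LQG games goes back to \citet{morrisshin2002} and \citet{angeletospavan2007}. \citet{uiyoshizawa2015} express an arbitrary quadratic welfare function through volatility and dispersion, and we use their coefficients. Our variance identity is a rearrangement of the moment restrictions of \citet{bergemannmorris2013}. For models in which agents choose only the precision of a normal signal, see \citet{colomboetal2014} and \citet{ui2022b}.

\section{The model}\label{sec:model}

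The state $\theta$ is normal with mean $\bar\theta$ and variance $1/\tau_\theta$. In period 1, a policymaker picks a precision $\tau\in[\tau_\theta,\infty]$. Everyone then sees a normal signal $\tilde\theta$, given which $\theta\sim N(\tilde\theta,1/\tau)$. No disclosure is $\tau=\tau_\theta$, and full disclosure is $\tau=\infty$.

In period 2, each agent $i\in[0,1]$ takes an action $a_i\in\mathbb{R}$. Let $A=\int a_j\,dj$. Up to a term that she cannot influence, her payoff is $-(x-a_i)^2$, where
\[
x\equiv\alpha A+\beta\theta,\qquad \alpha<1,\quad \beta>0,
\]
is called the target. She may observe any signal about the target, and we identify the signal with the action it recommends. She thus chooses a joint distribution of $(x,a_i)$, with the marginal of $x$ given, to minimize
\begin{equation}\label{agent}
\E[(x-a_i)^2]+\lambda\,\I(x;a_i).
\end{equation}
Here $\lambda>0$, $\I$ denotes mutual information, and both terms are computed given $\tilde\theta$.

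An equilibrium is a jointly normal, possibly degenerate, distribution of $(a_i,A,\theta)$ given $\tilde\theta$, with $\theta\sim N(\tilde\theta,1/\tau)$, such that\footnote{Under joint normality, (E3) is equivalent to the three moment conditions in Ui's definition. (E2) is his requirement that agents attend to the target and not to $A$ and $\theta$ separately, which he uses in proving his Proposition~1.}
\begin{itemize}
\item[(E1)] $a_i$ minimizes \eqref{agent};
\item[(E2)] $a_i$ is independent of $(A,\theta)$ given $x$;
\item[(E3)] $\E[a_i\mid A,\theta]=A$.
\end{itemize}
As in \citet{ui2022a}, the same equilibrium (the same $\gamma$ below) is played after every realization of $\tilde\theta$. Welfare is the ex ante expectation $W$ of the material benefit
\[
v=c_1\int a_j^2\,dj+c_2A^2+c_3\theta A+c_4A+c_5
\]
less the information cost $\lambda\,\I(x;a_i)$. The coefficients are arbitrary. When there are several equilibria, the policymaker may select one, as in Ui's Definition~1.

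\begin{definition}
A precision is optimal if it has an equilibrium that maximizes $W$ over all equilibria at all precisions in $[\tau_\theta,\infty]$.
\end{definition}

\section{The agents' subgame}\label{sec:subgame}

All distributions in this section are conditional on $\tilde\theta$. To a normal target with variance $\sigma^2$ we attach the numbers
\begin{equation}\label{Mgamma}
M\equiv\min\{\sigma^2,\lambda/2\},\qquad \gamma\equiv 1-M/\sigma^2,
\end{equation}
with $\gamma=0$ if $\sigma^2=0$. The map $\sigma^2\mapsto(M,\gamma)$ has inverse $\sigma^2=M/(1-\gamma)$ and is a bijection from $[0,\infty)$ onto the L-shaped set
\[
L\equiv\{(M,\gamma)\in[0,\lambda/2]\times[0,1)\mid \gamma=0\text{ or }M=\lambda/2\}.
\]
The first lemma shows that $M$ is the agent's mean squared error, so that $\gamma$ is the share of the target's variance she learns.

\begin{lemma}\label{lem:agent}
If $x\sim N(\bar x,\sigma^2)$, exactly one joint distribution minimizes \eqref{agent}. It is given by
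\[
a_i=\bar x+\gamma(x-\bar x)+\varepsilon_i,\qquad \varepsilon_i\sim N(0,\gamma M)\text{ independent of }x.
\]
Under it, $x-a_i\sim N(0,M)$ is independent of $a_i$, and $\lambda\,\I(x;a_i)=-M\log(1-\gamma)$.
\end{lemma}

Averaging the actions determines the target, and hence the equilibria. Let
\[
f(\gamma)\equiv\frac{2\beta^2}{\lambda}\cdot\frac{1-\gamma}{(1-\alpha\gamma)^2},
\]
which is positive on $[0,1)$.

\begin{proposition}\label{prop:eq}
The equilibria at precision $\tau$ correspond one-to-one to the points $(M,\gamma)\in L$ with
\begin{equation}\label{fixed}
M=\frac{\lambda}{2}\cdot\frac{f(\gamma)}{\tau}.
\end{equation}
The equilibrium corresponding to $(M,\gamma)$ is
\begin{equation}\label{eqm}
x-\bar x=\frac{\beta(\theta-\tilde\theta)}{1-\alpha\gamma},\qquad A=\bar x+\gamma(x-\bar x),\qquad a_i=A+\varepsilon_i,
\end{equation}
where $\bar x=\beta\tilde\theta/(1-\alpha)$ and $\varepsilon_i\sim N(0,\gamma M)$ is independent of $\theta$.
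\end{proposition}

Thus a fraction $\gamma>0$ arises in equilibrium if and only if $\tau=f(\gamma)$, and $\gamma=0$ does if and only if $\tau\geq f(0)$. Moreover, $M=0$ if and only if $\tau=\infty$. This is all we need for optimal disclosure.

For comparative statics we also need the shape of $f$. We have $f(1)=0$ and
\[
\frac{f'(\gamma)}{f(\gamma)}=\frac{2\alpha-1-\alpha\gamma}{(1-\gamma)(1-\alpha\gamma)},
\]
where the numerator is affine in $\gamma$ and negative at $\gamma=1$. Let $\hat\gamma=0$ if $\alpha\leq1/2$ and $\hat\gamma=2-1/\alpha$ otherwise, and put $\bar\tau=f(\hat\gamma)$. Then $f'>0$ on $(0,\hat\gamma)$ and $f'<0$ on $(\hat\gamma,1)$. Hence the equilibrium is unique unless $\alpha>1/2$ and $f(0)\leq\tau\leq\bar\tau$. In that case there are two equilibria at the endpoints of the interval and three inside it.

Let $\phi:(0,\bar\tau)\to(\hat\gamma,1)$ be the inverse of the decreasing branch of $f$.\footnote{This is Ui's $\overline\phi$. The bound $f(\max\{0,(2\alpha-1)/\alpha\})$ in his Proposition~2 is to be read as $\bar\tau$, that is, as $f(0)$ when $\alpha\leq0$.} Then $\phi'=1/f'(\phi)<0$, so public information crowds out private information. For $\tau<f(0)$, the only equilibrium is $\gamma=\phi(\tau)$.

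\section{The total amount of information}\label{sec:total}

An agent who buys information always leaves the same variance $\lambda/2$ in the target. What she knows about the state therefore depends only on the slope linking $x$ to $\theta$ in \eqref{eqm}.

\begin{proposition}\label{prop:total}
If $\tau<\bar\tau$ and $\gamma=\phi(\tau)$, then
\[
\I(\tilde\theta,a_i;\theta)=\frac12\log\frac{2\beta^2}{\lambda\tau_\theta}-\log(1-\alpha\phi(\tau)).
\]
Its derivative in $\tau$ is $\alpha\phi'(\tau)/(1-\alpha\phi(\tau))$, which is positive if $\alpha<0$, zero if $\alpha=0$, and negative if $\alpha>0$.
\end{proposition}

\section{The product formula for welfare}\label{sec:welfare}

From now on, moments are ex ante. Let $V\equiv\var[A]$ be the volatility and $D\equiv\var[a_i-A]$ the dispersion. By Proposition~\ref{prop:eq}, $D=\gamma M$. There is no need to compute $V$ from the equilibrium strategies, because $V$, $D$, and $M$ obey a linear constraint that does not involve $\tau$.

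\begin{lemma}\label{lem:identity}
In every equilibrium, $\beta\,\cov[\theta,A]=(1-\alpha)V+D$ and
\begin{equation}\label{identity}
(1-\alpha)^2V+(1-2\alpha)D+M=\beta^2/\tau_\theta.
\end{equation}
\end{lemma}

Following \citet{uiyoshizawa2015}, let $\zeta\equiv c_1+c_3/\beta$ and $\eta\equiv c_1+c_2+(1-\alpha)c_3/\beta$. These are the weights of $D$ and $V$ in $\E[v]$. Once $V$ is eliminated by \eqref{identity}, the weights of $-M$ and $D$ are
\[
\rho\equiv\frac{\eta}{(1-\alpha)^2},\qquad k\equiv\zeta-(1-2\alpha)\rho.
\]

\begin{proposition}\label{prop:product}
In every equilibrium at every precision,
\[
W=W_\infty+M g(\gamma),\qquad g(\gamma)=k\gamma+\log(1-\gamma)-\rho,
\]
where $W_\infty$ is welfare under full disclosure.
\end{proposition}

Along the branch $\phi$, the first factor stays at $\lambda/2$, so the welfare effect of public information is read off from $g'$.

\begin{proposition}\label{prop:effect}
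If $\tau<\bar\tau$ and $\gamma=\phi(\tau)$, and in particular in the unique equilibrium at $\tau<f(0)$,
\[
\frac{dW}{d\tau}\gtrless0\quad\Leftrightarrow\quad k\lessgtr\frac{1}{1-\phi(\tau)}.
\]
Hence $dW/d\tau<0$ requires $k=\zeta-(1-2\alpha)\eta/(1-\alpha)^2>1$.
\end{proposition}

\section{The optimal precision}\label{sec:optimal}

The function $g$ is strictly concave with $g'(\gamma)=k-1/(1-\gamma)$. Its unique maximizer on $[0,1)$ is therefore
\[
\gamma^*\equiv1-1/\max\{k,1\}.
\]
Let
\[
\tau_+^*\equiv f(\gamma^*),\qquad \chi\equiv\zeta-1-\frac{2\eta}{1-\alpha}+\log(1-\gamma^*).
\]
We can now state the main result.

\begin{proposition}\label{prop:opt}
Suppose that $\tau_\theta<\tau_+^*$.
\begin{enumerate}
\item[(i)] If $\chi<0$ and $\eta>0$, the only optimal precision is $\infty$.
\item[(ii)] If $\chi>0$ or $\eta<0$, the only optimal precision is $\tau_+^*$.
\item[(iii)] Otherwise both are optimal. The set of optimal precisions is $\{\tau_+^*,\infty\}$ if $k>1$ and $[\tau_+^*,\infty]$ if $k\leq1$.
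\end{enumerate}
In particular, no disclosure is not optimal.
\end{proposition}

The two conditions in (i) and in (ii) test the sign of a single number, because $g(\gamma^*)=\max\{\chi,-\rho\}$ and $\rho$ has the sign of $\eta$.

\begin{remark}
The product formula also covers $\tau_\theta\geq\tau_+^*$. In that case, no disclosure or full disclosure is optimal. To see this, take an equilibrium with $Mg(\gamma)>0$ at some $\tau\geq\tau_\theta$. Move along $L$ by first raising $M$ to $\lambda/2$ and then moving $\gamma$ to $\gamma^*$. The product $Mg(\gamma)$ never falls. The precision determined by \eqref{fixed} moves continuously from $\tau$ to $\tau_+^*$, so it equals $\tau_\theta$ at some point. Every equilibrium is therefore weakly dominated by full disclosure or by one of the finitely many equilibria at $\tau_\theta$.
\end{remark}

\section{Applications}\label{sec:applications}

The examples in \citet{ui2022a} now reduce to computing $k$. We assume $\tau_\theta<\tau_+^*$ and follow the branch $\gamma=\phi(\tau)$.

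In the Cournot game of \citet{vives1988} and the investment game of \citet{angeletospavan2004}, take $v$ to be the normalized total profit $\int(2a_jx-a_j^2)\,dj$. Then $\zeta=\eta=1$, so $k=\alpha^2/(1-\alpha)^2$ and $\chi<0$. Full disclosure is optimal. If $\alpha\leq1/2$, then $k\leq1$ and welfare rises along the whole branch. If $\alpha>1/2$, then $\gamma^*=(2\alpha-1)/\alpha^2>\hat\gamma$ and $\tau_+^*=f(0)$. Welfare then rises up to $f(0)$ and falls on $(f(0),\bar\tau)$.

In the beauty contest of \citet{morrisshin2002}, $\alpha=r\in(0,1)$ and $\beta=1-r$. Take $v=-(1-r)\int(a_j-\theta)^2\,dj$, whose $\theta^2$ term has a constant expectation. Then $(\zeta,\eta)=(1+r,1-r)$ and $k=r(2-r)/(1-r)$, which exceeds one exactly when $r>(3-\sqrt5)/2$. For such $r$ we have $1-\gamma^*=1/k<\min\{1,(1-r)/r\}=1-\hat\gamma$, so welfare falls on $(\tau_+^*,\bar\tau)$.

\appendix

\section{Proofs for Section \ref{sec:subgame}}

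\begin{proof}[Proof of Lemma \ref{lem:agent}]
If $\sigma^2=0$, the only minimizer is $a_i=\bar x$. Let $\sigma^2>0$, and take any $a_i$ for which \eqref{agent} is finite. Write $p(x)$ for the density of $x$, $p(x|a_i)$ for its conditional density, and $q(x|a_i)$ for the $N(a_i,M)$ density. The expected relative entropy
\[
K\equiv\E\log\frac{p(x|a_i)}{q(x|a_i)}
\]
is nonnegative. It vanishes if and only if $x-a_i$ is $N(0,M)$ and independent of $a_i$. Since
\[
\I(x;a_i)=K+\E\log\frac{q(x|a_i)}{p(x)}=K+\frac12\left(1-\log(1-\gamma)-\frac{\E[(x-a_i)^2]}{M}\right),
\]
we have
\begin{equation}\label{gibbs}
\E[(x-a_i)^2]+\lambda\,\I(x;a_i)=M-M\log(1-\gamma)+2MK+(\lambda-2M)\,\I(x;a_i).
\end{equation}
The last two terms are nonnegative.

Exactly one joint distribution has $K=0$. Indeed, dividing characteristic functions forces $a_i\sim N(\bar x,\sigma^2-M)$, and adding an independent $N(0,M)$ variable to such an $a_i$ gives the right marginal for $x$. For this distribution, $\I(x;a_i)=-\frac12\log(1-\gamma)$. Since $\gamma=0$ or $\lambda=2M$, the last term of \eqref{gibbs} vanishes too. Hence this distribution is the unique minimizer, and its cost is $-M\log(1-\gamma)$. It is bivariate normal with $\var[a_i]=\cov[a_i,x]=\gamma\sigma^2$. Regressing $a_i$ on $x$ gives slope $\gamma$ and residual variance $\gamma(1-\gamma)\sigma^2=\gamma M$.
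\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eq}]
In an equilibrium, $x$ is normal, say $N(\bar x,\sigma^2)$. Define $(M,\gamma)\in L$ by \eqref{Mgamma}. By (E3), (E2), and Lemma~\ref{lem:agent},
\[
A=\E[a_i\mid A,\theta]=\E[a_i\mid x]=\bar x+\gamma(x-\bar x),
\]
and so
\[
\beta\theta=x-\alpha A=(1-\alpha)\bar x+(1-\alpha\gamma)(x-\bar x).
\]
Taking means gives $\bar x=\beta\tilde\theta/(1-\alpha)$, and \eqref{eqm} follows because $1-\alpha\gamma>0$. Taking variances gives $\beta^2/\tau=(1-\alpha\gamma)^2M/(1-\gamma)$, which is \eqref{fixed}.

Conversely, let $(M,\gamma)\in L$ satisfy \eqref{fixed}, and define $x$, $A$, and $a_i$ by \eqref{eqm}. Then $x=\alpha A+\beta\theta$. By \eqref{fixed}, $x$ has variance $M/(1-\gamma)$, so \eqref{Mgamma} returns the same pair $(M,\gamma)$. Lemma~\ref{lem:agent} gives (E1). Conditions (E2) and (E3) hold because $\varepsilon_i$ has mean zero and is independent of $\theta$.
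\end{proof}

\section{Proof for Section \ref{sec:total}}

\begin{proof}[Proof of Proposition \ref{prop:total}]
Given $(\tilde\theta,a_i)$, the target is normal with variance $M=\lambda/2$. By \eqref{eqm}, $\theta$ is then normal with variance $\lambda(1-\alpha\gamma)^2/(2\beta^2)$. The mutual information is half the logarithm of the ratio of the prior variance $1/\tau_\theta$ to this one. The signs follow from $\phi'<0$.
\end{proof}

\section{Proofs for Section \ref{sec:welfare}}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
By (E3), $a_i-A$ is uncorrelated with $A$ and $x$. By Lemma~\ref{lem:agent}, $x-a_i$ is uncorrelated with $a_i$ and has variance $M$. Hence
\[
\cov[x,A]=\cov[x,a_i]=\var[a_i]=V+D,\qquad \var[x]=V+D+M.
\]
Since $\beta\theta=x-\alpha A$, we get $\beta\,\cov[\theta,A]=(V+D)-\alpha V$ and
\[
\beta^2/\tau_\theta=(V+D+M)-2\alpha(V+D)+\alpha^2V.\qedhere
\]
\end{proof}

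\begin{proof}[Proof of Proposition \ref{prop:product}]
In every equilibrium, $\E[a_i]=\E[A]=\beta\bar\theta/(1-\alpha)$. Write $\doteq$ for equality up to a constant that depends on neither $\tau$ nor the equilibrium. By Lemma~\ref{lem:identity},
\[
\E[v]\doteq c_1(V+D)+c_2V+c_3\cov[\theta,A]=\zeta D+\eta V\doteq kD-\rho M.
\]
Now $D=\gamma M$ and the information cost is $-M\log(1-\gamma)$, so $W\doteq Mg(\gamma)$. The constant is $W_\infty$ because $M=0$ at $\tau=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:effect}]
Here $M=\lambda/2$, so $dW/d\tau=(\lambda/2)\,g'(\phi(\tau))\,\phi'(\tau)$. It remains to note that $g'(\gamma)=k-1/(1-\gamma)$, $\phi'<0$, and $0<\phi<1$.
\end{proof}

\section{Proof for Section \ref{sec:optimal}}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Since $k-\rho=\zeta-2\eta/(1-\alpha)$, we have $\chi=k-1+\log(1-\gamma^*)-\rho$. If $k>1$, then $g(\gamma^*)=\chi$, and this exceeds $g(0)=-\rho$. If $k\leq1$, then $g(\gamma^*)=-\rho\geq\chi$. Thus $g(\gamma^*)=\max\{\chi,-\rho\}$, and (i), (ii), and (iii) are the cases in which $g(\gamma^*)$ is negative, positive, and zero.

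By Proposition~\ref{prop:product}, every equilibrium satisfies
\[
W-W_\infty=Mg(\gamma)\leq Mg(\gamma^*)\leq\frac\lambda2\max\{g(\gamma^*),0\}.
\]
The bound is attained, because $(M,\gamma)=(0,0)$ and $(\lambda/2,\gamma^*)$ are equilibria at the feasible precisions $\infty$ and $\tau_+^*$. In case (i), equality requires $M=0$, that is, $\tau=\infty$. In case (ii), it requires $(M,\gamma)=(\lambda/2,\gamma^*)$, which gives $\tau=\tau_+^*$ by \eqref{fixed}. In case (iii), it holds exactly when $M=0$ or $\gamma=\gamma^*$. The fraction $\gamma^*$ arises only at $\tau_+^*$ if $\gamma^*>0$, and at every $\tau\geq f(0)=\tau_+^*$ if $\gamma^*=0$.
\end{proof}

\end{document}
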